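\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist{itemsep=-2pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\GG}{\mathfrak G}
\newcommand{\XW}{\mathsf X_\omega}
\newcommand{\YW}{\mathsf Y_\omega}
\newcommand{\AW}{\mathsf A_\omega}
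\newcommand{\BW}{\mathsf B_\omega}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sa}{\mathsf a}
\newcommand{\sA}{\mathsf A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dint}[1]{\int_\Omega^\oplus #1\,\mu(d\omega)}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gra}{gra}

\begin{document}
\title{Banach Direct Integrals of Monotone Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\`ui and Combettes gave sufficient conditions for a direct integral of
monotone operators on separable Hilbert spaces to be maximally monotone.
We give a necessary and sufficient condition which holds in $L^p$ direct
integrals of arbitrary Banach spaces, with no reflexivity, no
separability, and no restriction on the type of the operators. For
separable fields, we compute the Fitzpatrick function, the resolvent, the
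closures of the domain and of the range, and the minimal section of the
integral, and we show that every maximally monotone operator with a
decomposable graph is a direct integral. When $p=\infty$, maximality holds
relative to the integral functionals. We identify the maximal extension to
the full dual under the Br{\o}ndsted--Rockafellar property, and we show
that the resulting formula can fail without it.
\end{abstract}

\noindent\textbf{MSC classification.} 47H05, 46G10, 49J53, 28B20

\section{Introduction}

Let $\mathsf X$ be a real Banach space. An operator
$\sA\colon\mathsf X\to2^{\mathsf X^*}$ is monotone when
$\pair{\sx-\sy}{\sx^*-\sy^*}\geq0$ for all $\sx^*\in\sA\sx$ and
$\sy^*\in\sA\sy$, and maximally monotone when, moreover, it has no proper
monotone extension. In evolution equations, homogenization, and stochastic
optimization, a family $(\AW)_{\omega\in\Omega}$ of such operators is made
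to act pointwise on a function space, through
\begin{equation}\label{e:1}
A\colon x\mapsto\{x^*\mid x^*(\omega)\in\AW(x(\omega))\text{ a.e.}\},
\end{equation}
and one needs to know whether $A$ is maximally monotone. Sufficient
conditions are given in \cite{Brez} for one operator on a Hilbert space,
in \cite{Atto,Penn} for measurable families on a separable Hilbert space,
and in \cite{Daml} for measurable families on a separable reflexive space.
Subdifferentials are covered in greater generality by the theory of convex
integral functionals \cite{Levi,Rock,Vala}. B\`ui and Combettes
\cite[Theorem~3.8]{BC} let the space vary with $\omega$. They proved that
$A$ is maximally monotone on a direct integral of separable Hilbert spaces
if the operators $\AW$ are maximally monotone, their resolvents are
measurable, and $\dom A\neq\emp$. They also computed the resolvent of $A$,
its minimal section, and the closures of its domain and range.

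Their proof rests on Minty's surjectivity theorem, whose analogue fails in
nonreflexive spaces \cite{Goss}. In such spaces, as is now known, the sum
theorem fails as well \cite{Yang}, and the closure of the domain need not
be convex \cite{Bot}. We show that direct integration nevertheless
preserves maximal monotonicity in all Banach spaces, under a condition
which is also necessary. The setting is that of measurable Banach bundles;
see \cite{Hayd} and, for the viewpoint of normed modules, \cite{Gigl}.

\begin{definition}\label{d:1}
Let $(\Omega,\FF,\mu)$ be a complete $\sigma$-finite measure space and let
$(\XW)_{\omega\in\Omega}$ be real Banach spaces. A \emph{section} is an
element $x$ of $\prod_{\omega\in\Omega}\XW$, and $|x|$ is the function
$\omega\mapsto\|x(\omega)\|$. A vector space $\GG$ of sections defines a
\emph{measurable field} $X=((\XW)_{\omega\in\Omega},\GG)$ if:
\begin{enumerate}[label={[\Alph*]}]
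\item $|x|$ is measurable for every $x\in\GG$.
\item $\xi x\in\GG$ for every $x\in\GG$ and every measurable
$\xi\colon\Omega\to\RR$.
\item Every section which is the a.e.\ limit of a sequence in $\GG$ lies
in $\GG$.
\end{enumerate}
A countable set $D\subset\GG$ generates the \emph{separable subfield} $Y$
with fibers $\YW=\overline{\operatorname{span}}\{e(\omega)\}_{e\in D}$ and
measurable sections $\GG\cap\prod_{\omega\in\Omega}\YW$. The field $X$ is
\emph{separable} if it is one of its separable subfields. The statement
that a subfield contains a section, or another subfield, is meant a.e.
\end{definition}

\begin{assumption}\label{a:1}
$X$ is a measurable field, $p\in[1,\infty]$, and $1/p+1/q=1$. The space
$\XX$ consists of the classes of sections $x\in\GG$ such that
$|x|\in L^p(\mu)$, with the norm $\|\,|x|\,\|_p$. The space $\XX'$
consists of the linear functionals $x^*$ on $\XX$ such that, for some
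$0\leq\theta\in L^q(\mu)$,
\begin{equation}\label{e:2}
(\forall x\in\XX)\quad|\pair{x}{x^*}|\leq\int_\Omega\theta|x|\,d\mu.
\end{equation}
The spaces attached in this way to a subfield $Y$ are $\YY$ and $\YY'$.
\end{assumption}

Maximality refers to the pair $(\XX,\XX')$. For $p<\infty$, $\XX'$ is the
dual of $\XX$, so this is the usual notion. Every $x^*\in\XX'$ has a least
$\theta$ in \eqref{e:2}, written $|x^*|$, and is represented on each
separable subfield $Y$ by a section $x_Y^*$ of
$(\YW^*)_{\omega\in\Omega}$; see Lemma~\ref{l:1}.

\begin{definition}\label{d:2}
Under Assumption~\ref{a:1}, the \emph{direct integral} $A=\dint{\AW}$ of
operators $\AW\colon\XW\to2^{\XW^*}$ is the operator from $\XX$ to
$2^{\XX'}$ such that $x^*\in Ax$ if and only if, for every separable
subfield $Y$ and almost every $\omega$,
\begin{equation}\label{e:3}
\bigl(\exists\,\sx^*\in\AW(x(\omega))\bigr)\quad
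\sx^*|_{\YW}=x_Y^*(\omega)\quad\text{and}\quad\|\sx^*\|\leq|x^*|(\omega).
\end{equation}
\end{definition}

If $X$ is separable, this is just \eqref{e:1}. The same is true of
arbitrary Hilbert fields, and of a single maximally monotone operator on
an arbitrary Banach space (Corollaries~\ref{c:1} and \ref{c:2}).

\begin{definition}\label{d:3}
If $X$ is separable, $\ZZ$ is the $\sigma$-algebra on
$Z=\{(\omega,\sx,\sx^*)\mid\omega\in\Omega,\ \sx\in\XW,\ \sx^*\in\XW^*\}$
generated by the projection onto $(\Omega,\FF)$ and by the functions
$\|\sx-y(\omega)\|$ and $\pair{y(\omega)}{\sx^*}$, where $y\in\GG$. The
family $(\AW)_{\omega\in\Omega}$ is \emph{measurable} if some set in $\ZZ$
has fiber $\gra\AW$ for almost every $\omega$. If $X$ is arbitrary and $Y$
is a separable subfield, define $\AW^Y\colon\YW\to2^{\YW^*}$ by
\begin{equation}
\gra\AW^Y=\bigl\{(\sy,\sx^*|_{\YW})\mid\sy\in\YW,\ \sx^*\in\AW\sy,\
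\|\sx^*|_{\YW}\|=\|\sx^*\|\bigr\}.
\end{equation}
We say that $Y$ \emph{reduces} $(\AW)_{\omega\in\Omega}$ if
$(\AW^Y)_{\omega\in\Omega}$ is measurable and $\AW^Y$ is maximally
monotone a.e.
\end{definition}

Our main result, Theorem~\ref{t:3}, asserts that, for closed monotone
operators $\AW$ and every $p$,
\begin{equation}
A\text{ is maximally monotone}\quad\Leftrightarrow\quad
\begin{cases}
\dom A\neq\emp\\
\text{every separable subfield lies in a reducing one.}
\end{cases}
\end{equation}
For a separable field, the last condition just says that the family is
measurable and that almost every $\AW$ is maximally monotone. For a
Hilbert field, it is the measurability of the resolvents. For a single
maximally monotone operator, it always holds. To our knowledge, the
maximality of $A$ for general operators on nonreflexive spaces is new even
in this last case.

Section~\ref{s:2} collects notation and tools. Section~\ref{s:3} treats
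separable fields: it extends each item of \cite[Theorem~3.8]{BC} and
characterizes the operators which are direct integrals. The main theorem
is proved in Section~\ref{s:4}. Section~\ref{s:5} deals with the full dual
of $\XX$ when $p=\infty$.

\section{Notation and theoretical tools}\label{s:2}

\subsection{Notation}

The \emph{polar} of a subset $\mathsf S$ of $\mathsf X\times\mathsf X^*$
is the set of pairs $(\sx,\sx^*)$ such that
$\pair{\sx-\sa}{\sx^*-\sa^*}\geq0$ for all $(\sa,\sa^*)\in\mathsf S$. An
operator $\sA$ is maximally monotone if and only if its graph is its own
polar. We call $\sA$ \emph{closed} if, for every $r>0$, the set
$\{(\sx,\sx^*)\in\gra\sA\mid\|\sx^*\|\leq r\}$ is
norm$\,\times\,$weak$^*$ closed. Maximally monotone operators are closed.
The Fitzpatrick function of $\sA$ \cite{Fitz}, minus the pairing, is
\begin{equation}
H_{\sA}\colon(\sx,\sx^*)\mapsto
\sup_{(\sa,\sa^*)\in\gra\sA}\pair{\sx-\sa}{\sa^*-\sx^*}.
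\end{equation}
If $\sA$ is maximally monotone, then $H_{\sA}\geq0$, with equality exactly
on $\gra\sA$. The set of elements of minimal norm of $\sA\sx$ is
${}^0\!\sA\sx$. For $1<p<\infty$ and $\gamma>0$, we set
\begin{equation}\label{e:4}
\Pi_{\sA,\gamma}\sx=\Bigl\{(\sa,\sa^*)\in\gra\sA\;\Big|\;
\tfrac1p\|\sx-\sa\|^p+\tfrac1q\|\gamma\sa^*\|^q
=\pair{\sx-\sa}{\gamma\sa^*}\Bigr\}.
\end{equation}
The two components of $\Pi_{\sA,\gamma}$ are the resolvent and the Yosida
approximation of $\sA$ relative to the duality mapping of exponent $p$. In
a Hilbert space, we write $J_{\sA}=(\mathrm{Id}+\sA)^{-1}$. Finally, $d_C$
is the distance to a set $C$, and $\dint{\mathsf C_\omega}$ is the set of
elements of $\XX$, or of $\XX'$, whose values lie a.e.\ in
$\mathsf C_\omega$.

\subsection{Classical results}

We use the following facts, in which $\mu$ is complete and
$\sigma$-finite.
\begin{enumerate}[label={(F\arabic*)}]
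\item Every family of measurable functions from $\Omega$ to
$[-\infty,\infty]$ has a countable subfamily whose supremum dominates each
member a.e.
\item \cite[Theorems~III.22 and III.23]{Cast} Let $\mathsf P$ be a Polish
space and $S\in\FF\otimes\mathcal B(\mathsf P)$. The projection of $S$
onto $\Omega$ is in $\FF$, and $S$ has a measurable selection over it.
\item \cite{Mazu} Let $P$ be sublinear on a real vector space $V$, and let
$(z_j,\beta_j)_j$ be a family in $V\times\RR$ such that
$\sum\lambda_j\beta_j\leq P(\sum\lambda_jz_j)$ for all finite convex
combinations. Then some linear functional $\ell\leq P$ satisfies
$\ell(z_j)\geq\beta_j$ for every $j$.
\item \cite{Ione} If $0<\mu(\Omega)<\infty$, there is a lifting, that is,
a linear, multiplicative, order-preserving map $\rho$ with $\rho(1)=1$
which assigns a bounded representative to each class in $L^\infty(\mu)$.
\item \cite{Yosi} Every bounded finitely additive $\nu\geq0$ on $\FF$
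which vanishes on null sets can be written $\theta\mu+\nu_s$, where
$0\leq\theta\in L^1(\mu)$, $\nu_s\geq0$, and
$\nu_s(\Omega\smallsetminus E_n)=0$ for some sequence
$E_n\downarrow\emp$ in $\FF$.
\end{enumerate}

\subsection{Direct integrals of Banach spaces}

Multiplying by strictly positive functions, we can always take the
generators of a separable subfield in $\XX$. We then let $(u_n)_{n\in\NN}$
enumerate their rational linear combinations, so that
$\{u_n(\omega)\}_{n\in\NN}$ is dense in each fiber. If $X$ is separable,
$\GG^*$ is the space of sections $y^*$ of $(\XW^*)_{\omega\in\Omega}$ such
that $\omega\mapsto\pair{y(\omega)}{y^*(\omega)}$ is measurable for every
$y\in\GG$. For such a section, $|y^*|$ is measurable, as a countable
supremum. The three lemmas below adapt standard facts
\cite{Cast,Gigl,Hayd,Hiai} to our setting.

\begin{lemma}\label{l:1}
Under Assumption~\ref{a:1}, let $x^*\in\XX'$, or let $p<\infty$ and
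$x^*\in\XX^*$. Then:
\begin{enumerate}
\item There is an $L^\infty(\mu)$-linear map
$\XX\to L^1(\mu)\colon x\mapsto[x,x^*]$ such that
$\pair{x}{x^*}=\int_\Omega[x,x^*]d\mu$.
\item There is a least $\theta=|x^*|\in L^q(\mu)$ satisfying \eqref{e:2}.
We have $\|x^*\|=\|\,|x^*|\,\|_q$, $|[x,x^*]|\leq|x|\,|x^*|$, and
$|x^*|=\sup_n[x_n,x^*]$ for some sequence $(x_n)_{n\in\NN}$ in $\XX$ with
$|x_n|\leq1$.
\item For every separable subfield $Y$, there is an a.e.\ unique section
$x_Y^*$ of $(\YW^*)_{\omega\in\Omega}$ such that, for each $y\in\YY$,
$[y,x^*](\omega)=\pair{y(\omega)}{x_Y^*(\omega)}$ a.e. Moreover,
$|x_Y^*|\leq|x^*|$, with equality if $Y$ contains $(x_n)_{n\in\NN}$. When
equality holds, we say that $Y$ \emph{norms} $x^*$.
\item If $X$ is separable, $x^*\mapsto x_X^*$ identifies $\XX'$ with the
classes of sections $y^*\in\GG^*$ such that $|y^*|\in L^q(\mu)$.
\end{enumerate}
\end{lemma}
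\begin{proof}
(i): By dominated convergence, $E\mapsto\pair{1_Ex}{x^*}$ is a finite
signed measure vanishing on null sets. Let $[x,x^*]$ be its density. Then
$\|[x,x^*]\|_1\leq\|x^*\|\,\|x\|$. The identity $[\xi x,x^*]=\xi[x,x^*]$
is clear for simple $\xi$ and extends to $\xi\in L^\infty(\mu)$ by uniform
approximation.

(ii): The family $\{[x,x^*]\mid x\in\XX,\ |x|\leq1\}$ is symmetric and
stable under finite maxima. By (F1), its essential supremum $|x^*|$ is the
limit of an increasing sequence $([x_n,x^*])_{n\in\NN}$. For
$0\leq\xi\in L^p(\mu)\cap L^\infty(\mu)$, the number
$\int\xi|x^*|d\mu=\lim\pair{\xi x_n}{x^*}$ is at most $\|x^*\|\,\|\xi\|_p$,
and at most $\int\xi\theta\,d\mu$ for any $\theta$ as in \eqref{e:2}. Hence
$\|\,|x^*|\,\|_q\leq\|x^*\|$ and $|x^*|\leq\theta$. Testing with
$\pm1_{\{|x|>1/n\}}x/|x|$ gives $|[x,x^*]|\leq|x|\,|x^*|$, and H\"older's
inequality gives the equality of norms.

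(iii): Off a null set, $|\sum r_n[u_n,x^*]|\leq|x^*|\,|\sum r_nu_n|$ for
every finitely supported rational sequence $(r_n)$. Thus
$\pair{u_n(\omega)}{x_Y^*(\omega)}=[u_n,x^*](\omega)$ defines a unique
$x_Y^*(\omega)\in\YW^*$, and $|x_Y^*|\leq|x^*|$. For $y\in\YY$, the two
sides of the claimed identity differ a.e.\ by at most
$2|x^*|\inf_n|y-u_n|=0$. The case of equality follows from (ii).

(iv): Each such $y^*$ defines an element of $\XX'$ by integration, and
(iii) provides the inverse map.
\end{proof}

For $R\subset\XX\times\XX'$, we set
\begin{equation}
R^\sharp=\{(x,x^*)\in\XX\times\XX'\mid(\forall(a,a^*)\in R)\
[x-a,x^*-a^*]\geq0\text{ a.e.}\},
\end{equation}
and we call an operator $T$ \emph{local} if $\gra T\subset(\gra T)^\sharp$.
A local maximally monotone operator satisfies $\gra T=(\gra T)^\sharp$. A
direct integral of monotone operators is local: use \eqref{e:3} with a
subfield containing $x$ and $a$.

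When $X$ is separable, we put $\mathsf P=\RR^\NN\times\RR^\NN\times\RR$ and
define an injection
\begin{equation}
\kappa_\omega\colon\XW\times\XW^*\to\mathsf P\colon(\sx,\sx^*)\mapsto
\bigl((\|\sx-u_n(\omega)\|)_n,(\pair{u_n(\omega)}{\sx^*})_n,\|\sx^*\|\bigr).
\end{equation}
It induces a metrizable topology $\tau$ on $\XW\times\XW^*$. A sequence
$(\sx_k,\sx_k^*)$ $\tau$-converges to $(\sx,\sx^*)$ if and only if
$\sx_k\to\sx$ in norm, $\sx_k^*\to\sx^*$ weak$^*$, and
$\|\sx_k^*\|\to\|\sx^*\|$. In particular,
$\pair{\sx-\sa}{\sx^*-\sa^*}$ is $\tau$-continuous in $(\sa,\sa^*)$.

\begin{lemma}\label{l:2}
Let $X$ be separable. Then:
\begin{enumerate}
\item A section $y$ lies in $\GG$ if every $|y-u_n|$ is measurable. For
$(y,y^*)\in\GG\times\GG^*$, the map
$\omega\mapsto(\omega,y(\omega),y^*(\omega))$ is measurable, and the
functions $\|\sx^*-y^*(\omega)\|$ and
$\pair{\sx-y(\omega)}{\sx^*-y^*(\omega)}$ are $\ZZ$-measurable.
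\item Let $S\in\ZZ$ have fibers $S_\omega$. Then
$E=\{\omega\mid S_\omega\neq\emp\}\in\FF$, and some
$(y,y^*)\in\GG\times\GG^*$ satisfies $(y(\omega),y^*(\omega))\in S_\omega$
on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Set $\kappa(\omega,\sx,\sx^*)=(\omega,\kappa_\omega(\sx,\sx^*))$ and
$\ZZ_0=\kappa^{-1}(\FF\otimes\mathcal B(\mathsf P))$. Let $N_k(\omega,\sx)$
be the first $n$ such that $\|\sx-u_n(\omega)\|<2^{-k}$. Then $N_k$ is
$\ZZ_0$-measurable and $u_{N_k(\omega,\sx)}(\omega)\to\sx$. Hence a section
$y$ with every $|y-u_n|$ measurable is a pointwise limit of sections which
agree with some $u_n$ on each piece of a countable measurable partition.
By [B] and [C], it lies in $\GG$. Approximating $\sx$ and $y\in\GG$ in this
way, and writing dual norms as suprema over $(u_n)_{n\in\NN}$, we obtain
$\ZZ=\ZZ_0$ and the remaining claims. We also see that $y^*\in\GG^*$ as
soon as every $\pair{u_n(\cdot)}{y^*(\cdot)}$ is measurable.

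(ii): A point $(\omega,\alpha,\beta,t)$ lies in $\kappa(Z)$ if and only if
two conditions hold. First, $\inf_n\alpha_n=0$ and
$|\alpha_n-\alpha_m|\leq|u_n-u_m|(\omega)\leq\alpha_n+\alpha_m$ for all
$n,m$; the point $\sx$ is then the limit of $u_{n_k}(\omega)$ whenever
$\alpha_{n_k}\to0$. Second, $t$ is the least nonnegative constant such that
$|\sum r_n\beta_n|\leq t\,|\sum r_nu_n|(\omega)$ for every finitely
supported rational sequence $(r_n)$. Therefore $\kappa(Z)$, and with it
$\kappa(S)$, lies in $\FF\otimes\mathcal B(\mathsf P)$. Apply (F2), extend
the selection by zero, and use (i).
\end{proof}

\begin{lemma}\label{l:3}
Under Assumption~\ref{a:1}, let $X$ be separable, let $S\in\ZZ$, and let
$\varphi\colon Z\to\RR$ be $\ZZ$-measurable. Let $\mathcal S$ be the set
of pairs $(y,y^*)\in\XX\times\XX'$ with values a.e.\ in $S_\omega$. Suppose
that $\mathcal S\neq\emp$ and that
$\varphi(y,y^*)\colon\omega\mapsto\varphi(\omega,y(\omega),y^*(\omega))$
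is integrable for every $(y,y^*)\in\mathcal S$. Then
$m\colon\omega\mapsto\inf_{S_\omega}\varphi(\omega,\cdot,\cdot)$ is
measurable and
\begin{equation}
\inf_{(y,y^*)\in\mathcal S}\int_\Omega\varphi(y,y^*)\,d\mu
=\int_\Omega m\,d\mu.
\end{equation}
\end{lemma}
\begin{proof}
The set $\{m<t\}$ is the projection of $S\cap\{\varphi<t\}$, so $m$ is
measurable. The inequality $\geq$ is clear. Fix $(u,u^*)\in\mathcal S$ and
an integrable $\eta>0$. The functions
$m_k=\max\{m,\varphi(u,u^*)-k\eta\}+\eta/k$ are integrable and decrease to
$m$ a.e. Fix $k\geq1$. Lemma~\ref{l:2} yields a selection
$(y,y^*)\in\GG\times\GG^*$ of $S$ with $\varphi(y,y^*)<m_k$ a.e. Choose
sets $E_n\uparrow\Omega$ of finite measure on which $|y|$ and $|y^*|$ are
bounded. The pair equal to $(y,y^*)$ on $E_n$ and to $(u,u^*)$ elsewhere
lies in $\mathcal S$. Hence the infimum is at most
$\int_{E_n}m_kd\mu+\int_{\Omega\smallsetminus E_n}\varphi(u,u^*)d\mu$. Let
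$n\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Direct integrals of operators over separable fields}\label{s:3}

We begin with the Banach space counterpart of \cite[Theorem~3.8]{BC}. The
use of resolvents is replaced by an interchange formula for Fitzpatrick
functions.

\begin{theorem}\label{t:1}
Under Assumption~\ref{a:1}, let $X$ be separable and let
$(\AW)_{\omega\in\Omega}$ be a measurable family of a.e.\ maximally
monotone operators. Set $A=\dint{\AW}$, suppose that $\dom A\neq\emp$, and
let $(x,x^*)\in\XX\times\XX'$. Then:
\begin{enumerate}
\item $H_A(x,x^*)=\int_\Omega H_{\AW}(x(\omega),x^*(\omega))\mu(d\omega)$.
\item $A$ is maximally monotone.
\item Let $1<p<\infty$ and $\gamma>0$. Then $\Pi_{A,\gamma}x$ consists of
all pairs in $\GG\times\GG^*$ with values a.e.\ in
$\Pi_{\AW,\gamma}(x(\omega))$. It is nonempty if and only if almost all
these sets are nonempty.
\item If $p<\infty$, then
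$d_{\dom A}^p(x)=\int_\Omega d_{\dom\AW}^p(x(\omega))\mu(d\omega)$ and
\[
\overline{\dom}\,A=\dint{\overline{\dom}\,\AW}=\overline{\dint{\dom\AW}}.
\]
\item If $p>1$, then
$d_{\ran A}^q(x^*)=\int_\Omega d_{\ran\AW}^q(x^*(\omega))\mu(d\omega)$ and
\[
\overline{\ran}\,A=\dint{\overline{\ran}\,\AW}=\overline{\dint{\ran\AW}}.
\]
\item If $x(\omega)\in\dom\AW$ a.e., some section in $\GG^*$ has values
a.e.\ in ${}^0\!\AW(x(\omega))$. If $x\in\dom A$ and $p>1$, these sections
are exactly the elements of ${}^0\!Ax$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S\in\ZZ$ have fibers $\gra\AW$ a.e., so that $\mathcal S=\gra A$ in
Lemma~\ref{l:3}. Fix $(u,u^*)\in\gra A$.

(i): Apply Lemma~\ref{l:3} to
$\varphi(\omega,\sa,\sa^*)=\pair{x(\omega)-\sa}{x^*(\omega)-\sa^*}$.

(ii): The operator $A$ is monotone. If $(x,x^*)$ lies in the polar of
$\gra A$, then $H_A(x,x^*)\leq0$. The integrand in (i) is nonnegative, so
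it vanishes a.e. This means that $x^*(\omega)\in\AW(x(\omega))$ a.e.

(iii): For $(a,a^*)\in\gra A$, the difference between the two sides of the
equation in \eqref{e:4} is the integral of the corresponding pointwise
differences, which are nonnegative by Young's inequality. It therefore
suffices to show that every selection $(a,a^*)\in\GG\times\GG^*$ of
$\Pi_{\AW,\gamma}(x(\omega))$ lies in $\XX\times\XX'$; the last claim then
follows from Lemma~\ref{l:2}(ii). Set $t=|x-a|$ and
$h=\max\{|x-u|,(\gamma|u^*|)^{q-1}\}\in L^p(\mu)$. Almost everywhere,
$|\gamma a^*|=t^{p-1}$ and
$\pair{x(\cdot)-a(\cdot)}{\gamma a^*(\cdot)}=t^p$. Expanding
$\pair{a(\cdot)-u(\cdot)}{\gamma a^*(\cdot)-\gamma u^*(\cdot)}\geq0$ gives
$t^p\leq ht^{p-1}+h^{p-1}t+h^p$. Hence $t\leq c_ph$ for a constant $c_p$,
so that $|a|\in L^p(\mu)$ and $|a^*|\in L^q(\mu)$.

(iv): Lemma~\ref{l:3} with $\varphi(\omega,\sa,\sa^*)=\|x(\omega)-\sa\|^p$
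gives the distance formula, and thus the first equality of sets. The
second follows from
$\dom A\subset\dint{\dom\AW}\subset\dint{\overline{\dom}\,\AW}$.

(v): Do the same with $\varphi(\omega,\sa,\sa^*)=\|x^*(\omega)-\sa^*\|^q$.

(vi): The set $\AW(x(\omega))$ is weak$^*$ closed, so it has an element of
minimal norm $m(\omega)$. By Lemma~\ref{l:2}(ii), $m$ is measurable and a
selection $v^*\in\GG^*$ with $|v^*|=m$ exists. Every $y^*\in Ax$ satisfies
$|y^*|\geq m$. So, if $x\in\dom A$, every such $v^*$ lies in $Ax$. Since
$q<\infty$, $y^*\in Ax$ has minimal norm exactly when $|y^*|=m$ a.e.
\end{proof}

\begin{remark}
Unlike the proof in \cite{BC}, that of (iv) does not use projections onto
$\overline{\dom}\,\AW$, a set which may now be nonconvex \cite{Bot}. The
restrictions on $p$ in (iv) and (v) are needed. Take the counting measure
on $\NN$ and $\sA_k=\mathrm{Id}$ on $\RR$. Then
$\overline{\dom}\,A=c_0\neq\ell^\infty$ for $p=\infty$, and
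$\overline{\ran}\,A=c_0\neq\ell^\infty$ for $p=1$.
\end{remark}

Next, we recover the factors from the integral. The first step of the
proof follows the representation of decomposable sets in \cite{Hiai}.

\begin{proposition}\label{p:1}
Under Assumption~\ref{a:1}, let $X$ be separable and let
$R\subset\XX\times\XX'$ satisfy $R=R^\sharp$. Then there are a countable
set $S\subset R$ and a measurable family $(\BW)_{\omega\in\Omega}$ such
that:
\begin{enumerate}
\item $R$ is the graph of $\dint{\BW}$.
\item For almost every $\omega$, $\BW$ is maximally monotone, and its graph
is both the polar and the $\tau$-closure of
$S(\omega)=\{(a(\omega),a^*(\omega))\mid(a,a^*)\in S\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $R=R^\sharp$, $R$ contains some pair $(u,u^*)$. Let $(V_j)_{j\in\NN}$
be a base of the topology of $\mathsf P$. For each $j$, apply (F1) to the
indicators of the sets
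$\{\omega\mid\kappa_\omega(a(\omega),a^*(\omega))\in V_j\}$, where
$(a,a^*)\in R$. Let $S$ collect the pairs so chosen. Let
$\mathsf C_\omega$ be the $\tau$-closure of $S(\omega)$, and let $\gra\BW$
be its polar. A point lies in $\mathsf C_\omega$ if and only if every set
$\kappa_\omega^{-1}(V_j)$ containing it meets $S(\omega)$. Hence the sets
$\mathsf C_\omega$ are the fibers of a set in $\ZZ$, and
\begin{equation}\label{e:5}
(\forall(a,a^*)\in R)\quad(a(\omega),a^*(\omega))\in\mathsf C_\omega
\quad\text{a.e.}
\end{equation}
By $\tau$-continuity, $\gra\BW$ is also the polar of $S(\omega)$, so
$(\BW)_{\omega\in\Omega}$ is measurable.

(i): If $(x,x^*)\in R=R^\sharp$, its values lie a.e.\ in the polar of
$S(\omega)$. Conversely, if $(x,x^*)\in\XX\times\XX'$ has values a.e.\ in
$\gra\BW$, then \eqref{e:5} gives $(x,x^*)\in R^\sharp=R$.

(ii): Suppose that $\gra\BW\smallsetminus\mathsf C_\omega\neq\emp$ on a
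set which is not null. By Lemma~\ref{l:2}(ii), these differences have a
selection $(y,y^*)$ which is bounded on a set $E$ with $0<\mu(E)<\infty$.
By (i), the pair equal to $(y,y^*)$ on $E$ and to $(u,u^*)$ elsewhere lies
in $R$, contrary to \eqref{e:5}. So $\gra\BW\subset\mathsf C_\omega$ a.e.
On the other hand, $S(\omega)$ is a.e.\ monotone. Its $\tau$-closure is
then monotone too, that is, $\mathsf C_\omega\subset\gra\BW$. Thus
$\gra\BW=\mathsf C_\omega$ is its own polar.
\end{proof}

The following is a nonlinear analogue of von Neumann's description of
decomposable operators.

\begin{theorem}\label{t:2}
Under Assumption~\ref{a:1}, let $X$ be separable and let
$T\colon\XX\to2^{\XX'}$ be maximally monotone. The following statements
are equivalent:
\begin{enumerate}
\item $\gra T$ is decomposable: if it contains $(x,x^*)$ and $(y,y^*)$, it
contains $1_E(x,x^*)+1_{\Omega\smallsetminus E}(y,y^*)$ for every
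$E\in\FF$.
\item $T$ is local.
\item $T$ is the direct integral of a measurable family of a.e.\ maximally
monotone operators.
\end{enumerate}
The family in \textup{(iii)} is unique up to a null set.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Monotonicity between the glued pair and $(y,y^*)$
gives $\int_E[x-y,x^*-y^*]d\mu\geq0$ for every $E\in\FF$.

(ii)$\Rightarrow$(iii): Apply Proposition~\ref{p:1} to $R=\gra T$.

(iii)$\Rightarrow$(i): This follows from \eqref{e:1}.

Finally, if $T=\dint{\AW}$ with $\AW$ maximally monotone, then
$S(\omega)\subset\gra\AW$ a.e. Taking polars gives
$\gra\AW\subset\gra\BW$, and hence $\AW=\BW$, a.e.
\end{proof}

\section{Direct integrals of operators over arbitrary fields}\label{s:4}

The passage to arbitrary fields rests on a separable reduction of maximal
monotonicity. It uses the Mazur--Orlicz theorem (F3), whose role in
monotone operator theory is developed in \cite{Simo}.

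\begin{proposition}\label{p:2}
Under Assumption~\ref{a:1}, let $T\colon\XX\to2^{\XX'}$ be local and
maximally monotone. Then every separable subfield is contained in a
separable subfield $Y$ such that
\begin{equation}
R=\{(x,x_Y^*)\mid x\in\YY,\ x^*\in Tx,\ |x_Y^*|=|x^*|\}
\end{equation}
satisfies $R=R^\sharp$ in $\YY\times\YY'$.
\end{proposition}
\begin{proof}
Call \emph{combination} a finite family $c=(\lambda_i,a_i,a_i^*)_i$ with
$\lambda_i\geq0$, $\sum\lambda_i=1$, and $(a_i,a_i^*)\in\gra T$. For
$x,w\in\XX$, $m\in\NN$, and rational $r\geq0$, set
\begin{equation}
\psi_{c,m,r}(x,w)=
\begin{cases}
\sum\lambda_i[x-a_i,a_i^*]-r\bigl|w-\sum\lambda_ia_i\bigr|
&\text{on }\{\max_i|a_i^*|\leq m\};\\
-\infty&\text{elsewhere.}
\end{cases}
\end{equation}
Then, for all $x',w'\in\XX$,
\begin{equation}\label{e:6}
\psi_{c,m,r}(x,w)\leq\psi_{c,m,r}(x',w')+m|x-x'|+r|w-w'|\quad\text{a.e.}
\end{equation}
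Let $D_0\subset\XX$ be the rational span of generators of the given
subfield. Given a countable rational subspace $D_n$, use (F1) to choose,
for all $x,w\in D_n$ and all $m,r$, countably many combinations which
realize the essential supremum of $\psi_{c,m,r}(x,w)$ over $c$. Let
$D_{n+1}$ be the rational span of $D_n$ and of the points $a_i$ occurring
in them. Let $\mathfrak C$ be the countable set of all the combinations so
chosen, and let $Y$ be generated by $D=\bigcup_nD_n$. Then, for every
combination $c$, all $x',w'\in D$, and all $m,r$,
\begin{equation}\label{e:7}
\psi_{c,m,r}(x',w')\leq\sup_{c'\in\mathfrak C}\psi_{c',m,r}(x',w')
\quad\text{a.e.}
\end{equation}

Set $R_0=\{(x,x_Y^*)\mid x\in\YY,\ x^*\in Tx\}$. Since $T$ is local,
$R\subset R_0\subset R_0^\sharp$. It is thus enough to prove that
$R_0^\sharp\subset R$. Take $(x,y^*)\in R_0^\sharp$ and set
$\theta=|y^*|$. Let $y\in\YY$ and $w=x-y$. If
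$c'=(\lambda_i,a_i,a_i^*)_i\in\mathfrak C$, the points $a_i$ lie in $\YY$,
and therefore
\[
\sum\lambda_i[x-a_i,a_i^*]\leq\Bigl[x-\sum\lambda_ia_i,y^*\Bigr]
\leq[y,y^*]+\theta\Bigl|w-\sum\lambda_ia_i\Bigr|\quad\text{a.e.}
\]
So $\psi_{c',m,r}(x,w)\leq[y,y^*]$ a.e.\ on $\{\theta\leq r\}$. Now let
$c=(\lambda_i,a_i,a_i^*)_i$ be any combination. Using \eqref{e:6}, then
\eqref{e:7}, then \eqref{e:6} again, we get, for all $x',w'\in D$,
\[
\psi_{c,m,r}(x,w)\leq[y,y^*]+2m|x-x'|+2r|w-w'|
\quad\text{a.e.\ on }\{\theta\leq r\}.
\]
The set $D$ is countable and its values are dense in each $\YW$, so the
last two terms can be dropped. At almost every $\omega$, we take $m$ large
and let $r\downarrow\theta(\omega)$. After integration, this yields
\begin{equation}\label{e:8}
\sum\lambda_i\pair{x-a_i}{a_i^*}-\pair{y}{y^*}
\leq P\Bigl(x-y-\sum\lambda_ia_i\Bigr),
\quad\text{where}\quad P\colon z\mapsto\int_\Omega\theta|z|\,d\mu.
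\end{equation}
By \eqref{e:8}, (F3) applies to the family of the pairs
$(x-y-a,\pair{x-a}{a^*}-\pair{y}{y^*})$, where $y\in\YY$ and
$(a,a^*)\in\gra T$. We obtain a linear functional $x^*\leq P$, that is,
$x^*\in\XX'$ with $|x^*|\leq\theta$, such that
\[
(\forall y\in\YY)(\forall(a,a^*)\in\gra T)\quad
\pair{x-a}{x^*-a^*}\geq\pair{y}{x^*}-\pair{y}{y^*}.
\]
The right-hand side is linear in $y$ and bounded above, so it vanishes.
Thus $x_Y^*=y^*$ and, by maximality, $x^*\in Tx$. Finally,
$|x^*|\leq\theta=|x_Y^*|\leq|x^*|$, whence $(x,y^*)\in R$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:3}
Under Assumption~\ref{a:1}, let each $\AW\colon\XW\to2^{\XW^*}$ be monotone
and closed (for instance, maximally monotone), and set $A=\dint{\AW}$. The
following statements are equivalent:
\begin{enumerate}
\item $A$ is maximally monotone.
\item $\dom A\neq\emp$, and every separable subfield is contained in one
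which reduces $(\AW)_{\omega\in\Omega}$.
\end{enumerate}
If $X$ is separable, they are also equivalent to:
\begin{enumerate}[resume]
\item $\dom A\neq\emp$, $(\AW)_{\omega\in\Omega}$ is measurable, and $\AW$
is maximally monotone a.e.
\end{enumerate}
\end{theorem}
\begin{proof}
Recall that $A$ is local. For a separable subfield $Y$, let $A^Y$ be the
direct integral of $(\AW^Y)_{\omega\in\Omega}$, which acts on $\YY$. Two
remarks will be used. First, \eqref{e:3} passes from a subfield to any
smaller one. Second, if $Y$ contains $x$ and norms $x^*$, then \eqref{e:3}
holds a.e.\ if and only if $x_Y^*\in A^Yx$.

(i)$\Rightarrow$(ii): Maximality forces $\dom A\neq\emp$. Given a separable
subfield, let $Y$ and $R$ be provided by Proposition~\ref{p:2} for $T=A$.
Let $S$ and $(\BW)_{\omega\in\Omega}$ be provided by Proposition~\ref{p:1}
for $R$ in the field $Y$. By the second remark, $R\subset\gra A^Y$. So, for
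almost every $\omega$, $S(\omega)\subset\gra\AW^Y$, and
Proposition~\ref{p:1}(ii) holds. Fix such an $\omega$. Since $\AW^Y$ is
monotone, $\gra\AW^Y\subset\gra\BW$. Conversely, each
$(\sy,\sy^*)\in\gra\BW$ is the $\tau$-limit of a sequence
$(\sy_k,\sy_k^*)$ in $S(\omega)$. Choose $\sx_k^*\in\AW\sy_k$ extending
$\sy_k^*$ with the same norm, and let $\sx^*$ be a weak$^*$ cluster point
of $(\sx_k^*)_{k\in\NN}$. Then $\sx^*$ extends $\sy^*$ and
$\|\sx^*\|\leq\lim\|\sy_k^*\|=\|\sy^*\|$. Since $\AW$ is closed,
$\sx^*\in\AW\sy$. Thus $\AW^Y=\BW$ a.e., and $Y$ is reducing.

(ii)$\Rightarrow$(i): We first show that, if $Y$ is reducing, then
\begin{equation}\label{e:9}
(\forall(y,y^*)\in\gra A^Y)(\exists\,v^*\in Ay)\quad v_Y^*=y^*.
\end{equation}
Set $\theta=|y^*|$ and
$K=\{v^*\in\XX'\mid|v^*|\leq\theta,\ v_Y^*=y^*\}$. This set is compact for
pointwise convergence on $\XX$, since it consists of the linear extensions
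of $y^*$ dominated by $P\colon z\mapsto\int\theta|z|d\mu$. For a reducing
subfield $W\supset Y$, set $K_W=\{v^*\in K\mid v_W^*\in A^Wy\}$.

For almost every $\omega$, $y^*(\omega)$ has an extension of norm
$\theta(\omega)$ in $\AW(y(\omega))$. Its restriction to
$\mathsf W_\omega$ lies in $\AW^W(y(\omega))$. Hence the sets
\[
\bigl\{(y(\omega),\mathsf w^*)\in\gra\AW^W\mid
\mathsf w^*|_{\YW}=y^*(\omega),\ \|\mathsf w^*\|\leq\theta(\omega)\bigr\}
\]
are a.e.\ nonempty. They are a.e.\ the fibers of a measurable set, since
the condition on the restriction needs to be tested only on the generators
of $Y$. Lemma~\ref{l:2}(ii) gives a selection $w^*\in A^Wy$, and the
Hahn--Banach theorem extends it to a functional on $\XX$ dominated by $P$.
So $K_W\neq\emp$. By Theorem~\ref{t:1}(ii), $A^W$ is then maximally
monotone. Thus $A^Wy$ is an intersection of pointwise closed half-spaces,
and $K_W$ is compact.

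Every $W\supset Y$ norms every element of $K$. By the two remarks, $K_W$
therefore decreases as $W$ increases. By (ii), the reducing subfields
containing $Y$ are directed and cofinal among the separable subfields.
Hence some $v^*$ lies in every $K_W$, and $v^*\in Ay$. This proves
\eqref{e:9}.

Now let $(x,x^*)$ lie in the polar of $\gra A$, and fix
$(u,u^*)\in\gra A$. Any separable subfield lies in a reducing subfield $Y$
which contains $x$ and $u$, and which norms $x^*$ and $u^*$. Since
$u_Y^*\in A^Yu$, Theorem~\ref{t:1}(ii) shows that $A^Y$ is maximally
monotone. By \eqref{e:9}, $(x,x_Y^*)$ lies in the polar of $\gra A^Y$. So
$x_Y^*\in A^Yx$, which is \eqref{e:3} for $Y$. Therefore $x^*\in Ax$.

(ii)$\Leftrightarrow$(iii): In this case $X$ is the largest separable
subfield, and $\AW^X=\AW$.
\end{proof}

\begin{example}
Closedness cannot be omitted. Let $\FF$ consist of the countable subsets
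of $\Omega=\RR$, which have measure $0$, and of their complements, which
have measure $1$. Measurable functions are a.e.\ constant. If $\XW=\RR$ and
$\gra\AW=\{(t,t)\mid t\neq\omega\}$, then $A$ is the identity of $\RR$,
although no $\AW$ is maximally monotone.
\end{example}

\begin{corollary}\label{c:1}
Under Assumption~\ref{a:1}, let each $\XW$ be a Hilbert space, let each
$\AW$ be maximally monotone, and set $A=\dint{\AW}$. Then:
\begin{enumerate}
\item Every $x^*\in\XX'$ is represented by a section in $\GG$, and $A$ is
given by \eqref{e:1}.
\item $A$ is maximally monotone if and only if $\dom A\neq\emp$ and, for
every $x\in\GG$, the section $Jx\colon\omega\mapsto J_{\AW}(x(\omega))$
lies in $\GG$.
\end{enumerate}
\end{corollary}
\begin{proof}
We identify each Hilbert space with its dual. In a separable subfield,
$\GG^*=\GG$ by polarization and Lemma~\ref{l:2}(i). A functional on a
closed subspace has only one extension of the same norm, namely the vector
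of the subspace which represents it.

(i): If $Y$ norms $x^*$, then $x_W^*=x_Y^*$ for every $W\supset Y$, and the
only candidate for $\sx^*$ in \eqref{e:3} is $x_Y^*(\omega)$.

(ii): We have $\gra\AW^Y=\gra\AW\cap(\YW\times\YW)$. By Minty's theorem,
$\AW^Y$ is maximally monotone if and only if $J_{\AW}(\YW)\subset\YW$.
Suppose that $J(\GG)\subset\GG$. Any countable subset of $\GG$ lies in a
countable rational subspace $D$ with $J(D)\subset D$. The fibers of the
subfield $Y$ generated by $D$ are invariant under the resolvents, by
continuity. The values of the pairs $(Je,e-Je)$, $e\in D$, are dense in
$\gra\AW^Y$, which is therefore their polar. So $Y$ is reducing.
Conversely, let $Y$ be reducing and contain $x\in\GG$. Applying
Lemma~\ref{l:2}(ii) to the sets
$\{(\sa,\sa^*)\in\gra\AW^Y\mid\sa+\sa^*=x(\omega)\}$ gives $Jx\in\GG$. We
conclude with Theorem~\ref{t:3}.
\end{proof}

\begin{remark}
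The fields of \cite{BC} are separable and satisfy Definition~\ref{d:1}
\cite[Lemma~2.2]{BC}. The resolvent condition imposed there on square
integrable sections extends to $\GG$ by truncation. Thus
Corollary~\ref{c:1} and Theorems~\ref{t:3} and \ref{t:1} contain
\cite[Theorem~3.8]{BC}, and they show that its hypotheses are necessary
for closed monotone factors. For a fixed separable Hilbert space, $p=2$,
and maximally monotone factors, the necessity of measurability is
\cite[Corollary~3.10]{BC}.
\end{remark}

\begin{example}
In a nonseparable field, weak measurability is not enough. Let $\mu$ be
the Lebesgue measure on $[0,1]$, let $\mathsf H$ have an orthonormal basis
$\{\mathsf e\}\cup\{\mathsf e_\omega\}_{\omega\in[0,1]}$, and let $\GG$
consist of the strongly measurable maps into $\mathsf H$. Let $\AW$ be the
normal cone operator of the segment $[0,\mathsf e+\mathsf e_\omega]$. Then
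$0\in A0$, and each function $\omega\mapsto\pair{J_{\AW}\sx}{\sy}$ is
constant off a countable set. However,
$J_{\AW}(2\mathsf e)=\mathsf e+\mathsf e_\omega$ is not strongly measurable
in $\omega$, so $A$ is not maximally monotone.
\end{example}

For a single operator, no hypothesis on the space is needed. The use of a
lifting below is modeled on the convex case \cite{Levi}.

\begin{corollary}\label{c:2}
Let $\mathsf X$ be any real Banach space, let
$\sA\colon\mathsf X\to2^{\mathsf X^*}$ be maximally monotone, let $\XX$ be
the Bochner space $L^p(\mu;\mathsf X)$, and set $A=\dint{\sA}$. Then:
\begin{enumerate}
\item $x^*\in Ax$ if and only if there is a map
$v^*\colon\Omega\to\mathsf X^*$ such that $v^*(\omega)\in\sA(x(\omega))$
a.e.\ and, for each $y\in\XX$,
$[y,x^*]=\pair{y(\cdot)}{v^*(\cdot)}$ a.e.
\item $A$ is maximally monotone if and only if $\dom A\neq\emp$. This is
the case if $\mu$ is finite or $0\in\sA0$.
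\end{enumerate}
\end{corollary}
\begin{proof}
Apply Propositions~\ref{p:2} and \ref{p:1} to $\sA$, over a one-point
measure space. Every separable subspace of $\mathsf X$ then lies in a
closed separable subspace $\mathsf Y$ such that $\sA^{\mathsf Y}$ is
maximally monotone and its graph is the polar of a countable set. The
constant subfield with fiber $\mathsf Y$ is thus reducing. Since strongly
measurable maps are essentially separably valued, every separable subfield
lies in one of this form.

(i): Suppose that $v^*$ exists, and let $\mathsf Y$ be as above and contain
$x$. For almost every $\omega$, $(x(\omega),v^*(\omega)|_{\mathsf Y})$ lies
in the polar of $\gra\sA^{\mathsf Y}$, hence in this graph. This gives
\eqref{e:3}, and so $x^*\in Ax$.

Conversely, let $x^*\in Ax$. By Egorov's theorem, $\Omega$ is, up to a null
set, a countable disjoint union of sets $E$ of finite positive measure on
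which $|x^*|$ is bounded by a constant $M$ and there are simple maps $x_k$
with $|x-x_k|\leq1/k$. It suffices to construct $v^*$ on such a set. Let
$\rho$ be a lifting on $E$, and define
$\pair{\sy}{v^*(\omega)}=\rho([1_E\sy,x^*])(\omega)$. Then $|v^*|\leq M$,
and $v^*$ represents $x^*$ on $E$, as is seen first on simple maps and then
by a.e.\ approximation. Replace the indicators of the level sets of each
$x_k$ by their liftings, which modifies these maps only on a null set. For
$(\sa,\sa^*)\in\gra\sA$, the function
$f_k=\pair{x_k(\cdot)-\sa}{v^*(\cdot)-\sa^*}$ now satisfies
$\rho(f_k)=f_k$. By \eqref{e:3}, for a subfield containing $x$ and
$1_E\sa$, we have $\pair{x(\cdot)-\sa}{v^*(\cdot)-\sa^*}\geq0$ a.e.\ on
$E$. Therefore $f_k\geq-(M+\|\sa^*\|)/k$ a.e., and thus everywhere, on $E$.
Since $x_k\to x$ off a null set which does not depend on $(\sa,\sa^*)$, the
pair $(x(\omega),v^*(\omega))$ lies a.e.\ in the polar of $\gra\sA$, that
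is, in $\gra\sA$.

(ii): Use Theorem~\ref{t:3} and, for the last claim, (i) with constant
maps.
\end{proof}

\section{The full dual when $p=\infty$}\label{s:5}

In this section, $p=\infty$ and the hypotheses of Theorem~\ref{t:1} hold.
The operator $A$ is maximally monotone in $\XX\times\XX'$, and we ask about
its extensions in $\XX\times\XX^*$. A functional $s\in\XX^*$ is
\emph{singular} if, for some sequence $E_n\downarrow\emp$ in $\FF$,
$\pair{1_{E_n}x}{s}=\pair{x}{s}$ for all $x\in\XX$ and $n\in\NN$.
Rockafellar's formula for the subdifferential of an integral functional on
$L^\infty$ \cite{Rock} suggests the monotone extension
\begin{equation}
\widetilde A\colon x\mapsto Ax+\{s\in\XX^*\mid s\text{ is singular and }
(\forall z\in\dom A)\ \pair{z-x}{s}\leq0\}.
\end{equation}
A maximally monotone operator $\sA$ has the
\emph{Br{\o}ndsted--Rockafellar property} if, whenever $\alpha,\beta>0$ and
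$H_{\sA}(\sx,\sx^*)<\alpha\beta$, some $(\sa,\sa^*)\in\gra\sA$ satisfies
$\|\sa-\sx\|<\alpha$ and $\|\sa^*-\sx^*\|<\beta$. All operators of type (D)
have this property, in particular subdifferentials and maximally monotone
operators on reflexive spaces \cite{Marq,Marq2,Simo}.

\begin{theorem}\label{t:4}
If almost every $\AW$ has the Br{\o}ndsted--Rockafellar property, then
$\widetilde A$ is the unique maximally monotone extension of $A$ in
$\XX\times\XX^*$.
\end{theorem}
\begin{proof}
It suffices to show that every pair $(x,\ell)\in\XX\times\XX^*$ in the
polar of $\gra A$ lies in $\gra\widetilde A$. Apply (F5) to
$\nu\colon E\mapsto\sup_{\|y\|\leq1}\pair{1_Ey}{\ell}$. For $k>n$,
$|\pair{1_{E_n\smallsetminus E_k}y}{\ell}|\leq\int_{E_n}\theta|y|d\mu$, and
the analogous bound holds on $\Omega\smallsetminus E_n$. So
$x^*\colon y\mapsto\lim\pair{1_{\Omega\smallsetminus E_n}y}{\ell}$ is well
defined and lies in $\XX'$, and $s=\ell-x^*$ is singular along
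$(E_n)_{n\in\NN}$.

Let $(y,y^*)$ and $(z,z^*)$ be in $\gra A$. Test $(x,\ell)$ against the
pair equal to $(z,z^*)$ on $E_n$ and to $(y,y^*)$ elsewhere, and let
$n\to\infty$. This gives $\pair{x-y}{x^*-y^*}+\pair{x-z}{s}\geq0$, whence
\begin{equation}\label{e:10}
0\leq H_A(x,x^*)\leq\inf_{z\in\dom A}\pair{x-z}{s}<\infty.
\end{equation}
By Theorem~\ref{t:1}(i),
$h\colon\omega\mapsto H_{\AW}(x(\omega),x^*(\omega))$ is integrable. Let
$\varepsilon>0$ and let $\eta>0$ be integrable. The
Br{\o}ndsted--Rockafellar property and Lemma~\ref{l:2}(ii) provide a
selection $(z,z^*)$ of the graphs with $|z-x|<\varepsilon$ and
$|z^*-x^*|<(h+\eta)/\varepsilon$ a.e. This pair lies in $\gra A$. Thus
$x\in\overline{\dom}\,A$, and the infimum in \eqref{e:10} is at most $0$.
Both terms of \eqref{e:10} therefore vanish, which means that
$\ell\in\widetilde Ax$.
\end{proof}

Without that property, $\widetilde A$ need not be maximally monotone. The
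example below uses the triangular operator derived from \cite{Goss} (see
also \cite{Buen}) and the device, due to Yang \cite{Yang}, of confining the
sums of the dual variables to a Lipschitz curve.

\begin{example}\label{ex:1}
For $\xi\in\ell^1$, set $\sigma(\xi)=\sum_j\xi(j)$ and define $L\xi\in c_0$
by $(L\xi)(n)=\xi(n)+2\sum_{j>n}\xi(j)$. Let $e$ be the unit vector of
index $0$. Then $Le=e$ and
\begin{equation}\label{e:11}
\pair{L\xi}{\zeta}+\pair{L\zeta}{\xi}=2\sigma(\xi)\sigma(\zeta).
\end{equation}
Let $\mathsf X=c_0\times c_0\times\RR\times\RR$. For $k\in\NN$, let
$\gra\mathsf B_k$ consist of the pairs
\[
\bigl((2^{-k}L\xi_1,-2^{-k}L\xi_2,\alpha_1,\alpha_2),(\xi_1,\xi_2,0,0)\bigr),
\quad\text{where}\quad\sigma(\xi_2)=\arctan\sigma(\xi_1).
\]
Set $\sA_k=\mathsf B_k+\mathsf K$, where
$\mathsf K(\sx_1,\sx_2,\alpha_1,\alpha_2)
=(-\alpha_1e,-\alpha_2e,\sx_1(0),\sx_2(0))$. Then each $\sA_k$ is maximally
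monotone. For the counting measure on $\NN$, the direct integral $A$ on
$\ell^\infty(\mathsf X)$ has a nonempty domain, but $\widetilde A$ is not
maximally monotone.
\end{example}
\begin{proof}
By \eqref{e:11}, the pairing of a point of the displayed form, without the
constraint, is $2^{-k}(\sigma(\xi_1)^2-\sigma(\xi_2)^2)$. Since $\arctan$
is $1$-Lipschitzian, $\mathsf B_k$ is monotone. Let
$((\sx_1,\sx_2,\alpha_1,\alpha_2),(\zeta_1,\zeta_2,\beta_1,\beta_2))$ lie
in the polar of $\gra\mathsf B_k$. Test it against the points with
$\sigma(\xi_1)=\sigma(\xi_2)=0$, which form a vector subspace on which the
pairing vanishes. We find that $\beta_1=\beta_2=0$ and, by \eqref{e:11},
that $\sx_1-2^{-k}L\zeta_1$ and $\sx_2+2^{-k}L\zeta_2$ annihilate
$\ker\sigma$. These two sequences are constant and lie in $c_0$, so they
vanish. Polarity now reads
$(\sigma(\zeta_1)-t)^2\geq(\sigma(\zeta_2)-\arctan t)^2$ for all $t\in\RR$,
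and $t=\sigma(\zeta_1)$ shows that the point is in $\gra\mathsf B_k$. Since
$\mathsf K$ is bounded and skew, $\sA_k$ is maximally monotone too. Its
graph is Borel, so the family is measurable.

Let $(z,z^*)\in\gra A$ have parameters
$(\xi_1^k,\xi_2^k,\alpha_1^k,\alpha_2^k)_{k\in\NN}$. The sequences
$\alpha_i=(\alpha_i^k)_{k\in\NN}$ are bounded, and
$\xi_i^k-\alpha_i^ke\to0$ because $z^*$ is summable. Hence the two $c_0$
components of $z(k)$ tend to $0$, and $\alpha_2^k-\arctan\alpha_1^k\to0$.
Conversely, for $\beta\in\ell^\infty$, the parameters
$(\beta_ke,(\arctan\beta_k)e,\beta_k,\arctan\beta_k)_{k\in\NN}$ define a
point of $\gra A$.

Let $s'$ be singular, with $\pair{y-z}{s'}\leq0$ for all $y\in\dom A$. Let
$\nu_1,\nu_2\in(\ell^\infty)^*$ be its restrictions to the two scalar
components. Since singular functionals vanish on null sequences,
\[
(\forall\beta\in\ell^\infty)\quad
\nu_1(\beta-\alpha_1)+\nu_2(\arctan\beta-\arctan\alpha_1)\leq0.
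\]
As $\arctan$ is bounded, $\nu_1=0$. As $\arctan\beta-\arctan\alpha_1$
covers a neighborhood of $0$ in $\ell^\infty$, $\nu_2=0$. So $s'$ vanishes
on every sequence whose $c_0$ components tend to $0$.

Now set $x(k)=(0,-2^{1-k}e,0,2)$ and $x^*(k)=(0,0,0,-2^{1-k})$. This
corresponds to the parameters $(0,2e,0,2)$, which violate the constraint,
and $x\notin\dom A$ since $2>\pi/2$. Let $s$ be $80$ times the limit of the
last component along a free ultrafilter. For $(z,z^*)$ and $s'$ as above,
and with $t_k=\sigma(\xi_1^k)$, we have $\pair{x-z}{s'}=0$ and
\[
\pair{x-z}{x^*+s-z^*-s'}
\geq\sum_{k\in\NN}2^{-k}\bigl(t_k^2-(2-\arctan t_k)^2\bigr)
+80\Bigl(2-\frac\pi2\Bigr)
\geq-32+80\Bigl(2-\frac\pi2\Bigr)>0.
\]
Thus $(x,x^*+s)$ lies in the polar of $\gra\widetilde A$ but not in
$\gra\widetilde A$.
\end{proof}

\end{document}
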